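\documentclass[11pt,fleqn,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\restatedheading}{}
\newtheorem*{restatedthm}{\restatedheading}
\newenvironment{restated}[2]
  {\renewcommand{\restatedheading}{#1}\begin{restatedthm}[#2]}
  {\end{restatedthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F_2}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
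\newcommand{\1}{\mathbf 1}
\newcommand{\Radv}{R^{\mathrm{adv}}}
\DeclareMathOperator*{\Exp}{\mathbf E}
\DeclareMathOperator*{\Prob}{\mathbf P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Three-party counterexamples]{Three-Party Counterexamples to\\ Direct Sum Theorems and XOR Lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A direct sum theorem states that $\ell$ instances of a communication problem
cost about $\ell$ times as much as one, and an XOR lemma states the same for
the XOR of the $\ell$ answers. For two parties, nearly optimal results of this
kind are now known for information complexity (Sherstov, 2026), bounded-round
communication (Yu, FOCS 2022), and unrestricted communication (Gao, Yao, and
Zhou, 2026).

We give counterexamples with three parties. For \emph{one-way and simultaneous}
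protocols, we construct for every $\ell$ a partial Boolean function whose $\ell$
copies cost at most $8$ times as much as one. In the one-way
\emph{number-on-the-forehead} model, we construct a total Boolean function
whose $\ell$-fold XOR costs $O(\sqrt\ell)$ times as much as one copy. For
\emph{unrestricted} protocols, we give an explicit search problem, with an
output that the parties hold in additive shares, whose $\ell$ copies cost
$O(\log^2\ell)$ times as much as one. All upper bounds are deterministic, and
all lower bounds hold for public-coin protocols. The case of Boolean functions
with unrestricted interaction remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The direct sum question asks whether communication can be saved by solving many
unrelated instances of a problem together. For a communication problem $F,$ let
$F^\ell$ denote the problem of answering $\ell$ instances of $F.$ When $F$ is
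Boolean, let $F^{\oplus\ell}$ denote the problem of computing the XOR of those
answers. Treating the instances separately multiplies the cost by about $\ell.$
A matching lower bound is called a \emph{direct sum theorem} in the case of
$F^\ell,$ and an \emph{XOR lemma} in the case of $F^{\oplus\ell}.$

Information complexity was created to prove such bounds~\cite{CSWY,BYJKS,BBCR},
and for two parties this program has largely succeeded. Building on work of
Sawettamalya and Yu~\cite{SY}, Sherstov~\cite{She} proved optimal direct sum
theorems and XOR lemmas for information complexity. His results cover partial
functions, where a central role is played by protocols that leave the answer in
additive shares. For communication itself, Yu~\cite{Yu} proved an XOR lemma that
loses only a constant factor when the number of rounds is bounded. Gao, Yao, and
Zhou~\cite{GYZ} proved a direct sum theorem that loses only a factor of
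$O(\log\ell)$ with no restriction on the rounds.

The natural next step is to add a party. The two-party proofs plant one
instance among dummy instances, which the parties generate by sampling one input
of each dummy publicly and the other privately. With three correlated inputs,
revealing one need not make the other two independent, and the argument breaks
down. This leaves two possibilities: either a better argument is needed, or the
theorems themselves are special to two parties.

In this paper, we show that the second possibility occurs in three standard
settings. In the one-way and simultaneous models, the failure is as large as it
can be: an arbitrarily large number of instances can be solved for the price of
one.

\subsection{Our results}\label{subsec:results}

The parties are Alice, Bob, and Charlie, and they write their messages on a
blackboard. In a \emph{simultaneous} protocol, each party writes one message
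without seeing the others. In a \emph{one-way} protocol, they speak once each,
in the order Charlie, Alice, Bob. Our lower bounds for these models hold for the
larger class of \emph{advice protocols}, in which Charlie writes one message and
then Alice and Bob interact freely. We write $R^{\|},$ $R^{\to},$ and $\Radv$ for
public-coin communication complexity with error $1/3$ in the three models, and
$D^{\|}$ and $D^{\to}$ for the deterministic versions of the first two. Thus
\[
  \Radv\leq R^{\to}\leq R^{\|}\leq D^{\|},\qquad R^\to\leq D^\to.
\]

\subsubsection*{The direct sum problem.}
Our main result rules out any direct sum theorem or XOR lemma for three-party
one-way or simultaneous communication.

\begin{theorem}[Many copies for the price of one]\label{main:ds}
There is an absolute constant $c>0$ with the following property. For all
sufficiently large $n$ and all integers $2\leq\ell\leq c\sqrt{\log n},$ there is
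a three-party partial Boolean function $F$ with $O(n^3)$-bit inputs such that
\[
  \Radv(F)>\frac n2,\qquad D^{\|}(F^{\oplus\ell})\leq D^{\|}(F^\ell)\leq4n.
\]
\end{theorem}

In particular, $R^\to(F^\ell)\leq8R^\to(F)$ and $R^{\|}(F^\ell)\leq8R^{\|}(F),$
where $\ell$ is as large as we please. Any lower bound on one-way or
simultaneous communication that is additive over copies is at most $4n/\ell$ on
this function. Hence no additive notion of information complexity can
characterize either model to within a constant factor. The order of speaking is
immaterial:

\begin{corollary}\label{main:orders}
For every $\ell\geq2,$ there is a nonconstant three-party partial Boolean
function whose $\ell$ copies cost at most $24$ times as much as one copy, both in
the public-coin simultaneous model and in the public-coin one-way model with any
of the six orders of speaking.
\end{corollary}

\subsubsection*{Total functions.}
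Theorem~\ref{main:ds} uses a promise, and its number of copies is small compared
with the cost of a copy. For the XOR problem, we remove both restrictions in
exchange for a smaller saving. We work in the number-on-the-forehead
model~\cite{CFL}, where the input is a triple $(x,y,w)$ of which Alice sees
$(x,w),$ Bob sees $(y,w),$ and Charlie sees $(x,y).$

\begin{theorem}[Failure of the XOR lemma for total functions]\label{main:xor}
For every sufficiently large integer $\ell,$ there is a total Boolean function
$F$ in the three-party number-on-the-forehead model such that
\[
  \Radv(F)=\Omega(\ell^{7/2}),\qquad D^\to(F^{\oplus\ell})\leq3\ell^4.
\]
In particular, $R^\to(F^{\oplus\ell})=O(\sqrt\ell\,R^\to(F)).$
\end{theorem}

\subsubsection*{Unrestricted interaction.}
Our last result concerns arbitrary protocols with \emph{split outputs}: each
party privately outputs an element of an abelian group, and the three elements
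must add up to the answer. The problem is to change the modulus of an additive
sharing.

Let $\ell\geq2$ and $n\geq1.$ By Chebyshev's estimates, we can fix an integer
$B$ with $\ell\leq B=O(\ell\log\ell)$ and distinct primes
$q_0,q_1,\ldots,q_\ell\in(B,2B].$ For $j=1,\ldots,\ell,$ put
$Q_j=q_0q_1\cdots q_\ell/q_j.$ In the problem $G_j,$ the parties receive
$s_1,s_2,s_3\in\Z_{Q_j}^n,$ respectively, with the promise that
$s_1+s_2+s_3\equiv m\pmod{Q_j}$ for some $m\in\{0,1\}^n.$ They must output
vectors in $\Z_{q_j}^n$ whose sum is $m$ modulo $q_j.$

\begin{theorem}[Share conversion]\label{main:split}
There is an absolute constant $c>0$ such that for all $\ell\geq2$ and $n\geq1,$
\begin{enumerate}
\item the problems $G_1,\ldots,G_\ell$ can be solved together by a deterministic
simultaneous protocol of cost $O(n\log\ell);$
\item for every $j,$ any protocol for $G_j$ of cost $b$ succeeds on a uniformly
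random legal input with probability at most $6\cdot2^{\,b-cn/\log\ell}.$
\end{enumerate}
\end{theorem}

To obtain identical copies of one problem, let $G$ be the search problem whose
input consists of one instance of each of $G_1,\ldots,G_\ell,$ and whose goal is
to solve any one of them, the choice being public.

\begin{corollary}\label{main:search}
For all sufficiently large $\ell$ and all $n\geq\ell,$ every protocol for $G$
with error $1/3$ has cost $\Omega(n/\log\ell),$ whereas $G^\ell$ has a
deterministic simultaneous protocol of cost $O(n\log\ell).$
\end{corollary}

\subsubsection*{What is not proved.}
We do not settle the three-party direct sum question for Boolean functions with
unrestricted interaction. The functions of Theorems~\ref{main:ds}
and~\ref{main:xor} become easy if Alice may speak before Charlie, and
Theorem~\ref{main:split} depends on the outputs being split. In addition, the two
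Boolean functions are obtained by the probabilistic method, and the inputs in
Theorem~\ref{main:xor} have length $2^{\Theta(\ell\log\ell)}.$

\subsection{Previous work}\label{subsec:previous}

Chakrabarti, Shi, Wirth, and Yao~\cite{CSWY} introduced information cost in
order to study direct sums for two-party simultaneous protocols with private
coins. Direct sum theorems for a bounded number of rounds followed~\cite{JRS,BR}.
Yu~\cite{Yu} proved that if $F$ requires $C$ bits in $r$ rounds, then
$F^{\oplus\ell}$ requires $\ell(r^{-O(r)}C-1)$ bits in $r$ rounds, even for an
exponentially small advantage; see also Iyer and Rao~\cite{IR}.
Theorems~\ref{main:ds} and~\ref{main:xor} show that the three-party analogue is
false, already when each party speaks once.

For unrestricted two-party protocols, Gao, Yao, and Zhou~\cite{GYZ} compress a
protocol of length $C$ and information cost $I$ to $O(1+I\log(2+C/(1+I)))$ bits.
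It follows that $\ell$ copies cost $\Omega(\ell/\log\ell)$ times as much as one.
Some loss is necessary~\cite{GKR,RS,GYZ}. Their simulation also reproduces the
private outputs of the parties, so the behavior in Corollary~\ref{main:search}
is impossible for two parties.

For more parties, Viola and Wigderson~\cite{VW} proved an XOR lemma for
correlation with number-on-the-forehead protocols under the uniform
distribution. Parallel repetition is now known to drive down the value of every
nontrivial multiplayer game exponentially, at a rate that depends on the game.
This is due to Braverman and Minzer~\cite{BM} for XOR games and to Gemini in
general; see Mittal's exposition~\cite{Mit}. Games with long answers for which
the rate is small were constructed by Feige and Verbitsky~\cite{FV} and by
H\k{a}z{\l}a, Holenstein, and Rao~\cite{HHR}. These are the closest relatives of
Theorem~\ref{main:split} in that literature. Share conversion was studied by
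Cramer, Damg{\aa}rd, and Ishai~\cite{CDI}. For two parties and a large initial
modulus, it is well known that a small secret can be moved to any other modulus
with small error and no communication; see, e.g.,~\cite{BKS}.

Several of our ingredients have precedents. Sending a sum from which each
listener cancels the unwanted terms is the basic device of index coding, where
savings over disjoint copies were found by Alon et al.~\cite{AHLSW}. Computing a
sum from linear images of its summands goes back to K\"orner and
Marton~\cite{KM}. The query problem behind Theorem~\ref{main:ds} is a variant of
Valiant's common bits model~\cite{Val}, and our union bound over linearly
independent tuples follows the analysis of random linear codes by Zyablov and
Pinsker~\cite{ZP}. In Theorem~\ref{main:xor}, we fix the first message and run
the rest of the protocol on many queries. This technique is due to Wigderson
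(see~\cite{BHK}) and was developed by Beame et al.~\cite{BPSW}. We pass from
protocols to queries by the junta theorem of G\"o\"os et al.~\cite{GLMWZ}. The
estimate for dilates in Section~\ref{sec:split} follows Bukh~\cite{Bukh}.

\subsection{Our approach}\label{subsec:approach}

In all three constructions, an instance comes with auxiliary data that is of
little use for solving that instance, but is exactly what is needed to cancel
its contribution to a sum. One sum can then be sent on behalf of all the
instances.

\subsubsection*{The direct sum problem.}
Charlie holds an element $m$ of the field with $2^n$ elements. Alice and Bob hold
an index $w$ and want the bit $\Tr(a_wm),$ where $a_1,\ldots,a_M$ are fixed field
elements. They also hold an encoded table of the bits $\Tr(a_vg^tm)$ for all $v$
and all $0<|t|<\ell,$ where $g$ generates the field. The encoding makes each
entry cost about $n/\ell^2$ bits to read. The exponent $t=0$ is the one they need,
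and it is missing. Given $\ell$ instances, Charlie sends $\sigma=\sum_jg^jm_j.$
Then
\[
  \Tr(a_{w_i}g^{-i}\sigma)=\Tr(a_{w_i}m_i)+\sum_{j\ne i}\Tr(a_{w_i}g^{j-i}m_j),
\]
and every term of the last sum appears in the table of another instance.

For a single instance, a protocol of cost $n/2$ can in effect read only
$O(\ell^2)$ entries. The difficulty is that Charlie's message is an arbitrary
function of $m,$ and there are far too many such functions for a union bound.
However, his message leaves many values of $m$ possible, and among them is a
tuple whose shifts $g^tm$ are all linearly independent. We take the union bound
over these tuples instead. For random $a_w,$ the answers on such a tuple are
independent of the tables, and they cannot be predicted from a few entries.

\subsubsection*{Total functions.}
When Charlie sees both halves of the encoded table, he can check its validity,
and no promise is needed. For the XOR problem, each instance has to supply only
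the sum of its $\ell-1$ unwanted terms, so we put all such sums in the table.
Since Charlie's message may now depend on the encoding, the lower bound needs a
different proof. We show that any $n/4$ entries of the table determine only a
small subspace of the $M$ answers. Therefore, Alice and Bob alone are
exponentially unlikely to get most of the answers right, and a short message
from Charlie cannot make up for this.

\subsubsection*{Unrestricted interaction.}
The instance of $G_j$ is shared modulo every prime except $q_j.$ Once the sum of
the $\ell$ secrets is public, subtracting the shares of the other instances gives
a sharing of the $j$th secret modulo $q_j.$ For a single instance, the outputs on
a fixed transcript form an approximate homomorphism from $\Z_{Q_j}^n$ to
$\Z_{q_j}^n.$ These groups have coprime orders, and we show that such a map is
constant on a large set. Its values then carry too little information to
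represent the secret.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

We write $[n]=\{1,\ldots,n\},$ and $\log$ is the binary logarithm. Bits are
elements of $\F.$ The symbols $\Prob,$ $\Exp,$ and $\1_E$ denote probability,
expectation, and the indicator of an event $E.$ Hoeffding's inequality is used
in the following form: if $\xi_1,\ldots,\xi_L$ are independent uniform signs and
$|c_s|\leq1,$ then $\Prob[\sum_sc_s\xi_s\geq\delta L]\leq e^{-\delta^2L/2}$ for
every $\delta\geq0.$

In Sections~\ref{sec:ds} and~\ref{sec:xor}, $\K$ is the field with $2^n$
elements, $g$ is a generator of its multiplicative group, and $\Tr\colon\K\to\F$
is the trace. Spans and linear independence are over $\F$ unless we say
otherwise. The bilinear form $(a,m)\mapsto\Tr(am)$ is nondegenerate. Hence, if
$e_1,\ldots,e_r\in\K$ are linearly independent and $a\in\K$ is uniformly random,
the bits $\Tr(ae_1),\ldots,\Tr(ae_r)$ are independent and uniform. We put
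\[
  T=\{t\in\Z:0<|t|<\ell\}.
\]
We will always have $2\ell-1\leq n.$ Since $g$ has degree $n$ over $\F,$ the
$2\ell-1$ elements $g^t$ with $|t|<\ell$ are then linearly independent.

\subsection{Protocols}

A three-party problem specifies a set of legal input triples and the correct
outputs for each. A protocol is a binary tree in which every internal node
belongs to one party, who writes a bit on the blackboard. Its \emph{cost} is its
depth, so a protocol of cost $b$ has at most $2^b$ transcripts. A protocol is
defined on all input triples, legal or not. A public-coin protocol is a
probability distribution over protocols, and its error is measured on the worst
legal input. In Sections~\ref{sec:ds} and~\ref{sec:xor}, the output is
determined by the coins and the transcript. In Section~\ref{sec:split}, each
party's output may also depend on that party's input. For any distribution on
the inputs, the coins can be fixed without lowering the probability of success.

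\subsection{Rectangles and juntas}

Let $\Lambda$ be a finite set and $k\geq1$ an integer. A pair
$x,y\in(\F^k)^\Lambda$ \emph{encodes} the string $z\in\F^\Lambda$ given by
$z_\lambda=\langle x_\lambda,y_\lambda\rangle.$ For a rectangle
$R\subseteq(\F^k)^\Lambda\times(\F^k)^\Lambda,$ let $\acc_R(z)$ be the
probability that a uniformly random encoding of $z$ lies in $R.$ A
\emph{$d$-conjunction} is a function $\chi\colon\F^\Lambda\to\{0,1\}$ that tests
whether at most $d$ given coordinates have given values. The constant $1$ is
included. A \emph{conical $d$-junta} is a nonnegative real combination of
$d$-conjunctions.

G\"o\"os, Lovett, Meka, Watson, and Zuckerman~\cite[Thm.~1]{GLMWZ} proved that
for $k\geq100\log|\Lambda|,$ every rectangle $R$ and every $d$ admit a conical
$d$-junta $h$ with
$\acc_R(z)\in(1\pm2^{-\Theta(k)})(h(z)\pm2^{-\Theta(dk)})$ for all $z.$ We use
the following weaker form.

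\begin{fact}[Junta theorem]\label{fact:junta}
There is an absolute constant $\gamma\in(0,1)$ with the following property. Let
$|\Lambda|$ be sufficiently large, let $k\geq100\log|\Lambda|,$ and let
$d\geq1/\gamma$ be an integer. Then for every rectangle $R,$ there is a conical
$d$-junta $h_R$ such that
\[
  |\acc_R(z)-h_R(z)|\leq\frac{\acc_R(z)}{100}+2^{-\gamma dk},\qquad z\in\F^\Lambda.
\]
\end{fact}

\subsection{Additive combinatorics}

For a finite subset $A$ of an abelian group and an integer $a,$ let
$a\cdot A=\{au:u\in A\}.$ The \emph{additive energy} $E(A)$ is the number of
solutions of $u_1-u_2=u_3-u_4$ in $A.$ Clearly $E(A)\leq|A|^3.$ The following
results can be found in Tao and Vu~\cite[Chaps.~2 and~6]{TV}.

\begin{fact}\label{fact:additive}
Let $\Gamma,A,X,Y,Z$ be finite nonempty subsets of an abelian group, and let
$\kappa\geq2.$
\begin{enumerate}
\item \textup{(Balog--Szemer\'edi--Gowers)} If $E(\Gamma)\geq|\Gamma|^3/\kappa,$
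then some $\Gamma'\subseteq\Gamma$ has $|\Gamma'|\geq\kappa^{-C_0}|\Gamma|$ and
$|\Gamma'+\Gamma'|\leq\kappa^{C_0}|\Gamma'|,$ where $C_0$ is an absolute constant.
\item \textup{(Pl\"unnecke--Ruzsa)} If $|A+A|\leq\kappa|A|,$ then
$|A-A-A|\leq\kappa^3|A|.$
\item \textup{(Ruzsa's triangle inequality)} $|X|\,|Y+Z|\leq|X+Y|\,|X-Z|.$
\end{enumerate}
\end{fact}

\section{The direct sum problem}\label{sec:ds}

This section proves Theorem~\ref{main:ds} and Corollary~\ref{main:orders}. Let
$\gamma$ be the constant of Fact~\ref{fact:junta}, and put $c=\sqrt\gamma/4.$
Throughout the section, $n$ is sufficiently large and
$2\leq\ell\leq c\sqrt{\log n}.$ We use the parameters
\[
  M=n^2,\qquad k=\Bigl\lfloor\frac n{\ell^2}\Bigr\rfloor,\qquad
  d=\Bigl\lceil\frac n{\gamma k}\Bigr\rceil,\qquad
  L=\Bigl\lfloor\frac n{8\ell}\Bigr\rfloor,\qquad
  \delta=\frac{2^{-d}}{100}.
\]
Since $k\geq n/(2\ell^2),$ we have $d\leq2\ell^2/\gamma+1\leq\frac14\log n.$
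Consequently,
\begin{equation}\label{eq:params}
  \delta^2\geq\frac{n^{-1/2}}{10^4},\qquad\delta^2L\geq n^{1/3}.
\end{equation}

\subsection{The function and the upper bound}

Let $a_1,\ldots,a_M\in\K$ be elements to be chosen later, and put
$\Lambda=T\times[M].$ The \emph{table} of $m\in\K$ is the string
$z(m)\in\F^\Lambda$ with entries
\[
  z(m)_{t,v}=\Tr(a_vg^tm).
\]

\begin{definition}\label{def:F}
In the problem $F,$ Charlie receives $m\in\K,$ Alice receives $(x,w),$ and Bob
receives $(y,w),$ where $w\in[M]$ and $x,y\in(\F^k)^\Lambda.$ The promise is that
Alice and Bob have the same $w$ and that $(x,y)$ encodes $z(m).$ The answer is
$\Tr(a_wm).$
\end{definition}

The inputs have $O(n^3)$ bits because $k|\Lambda|\leq n^3.$ The upper bound holds
for every choice of $a_1,\ldots,a_M.$

\begin{proposition}\label{prop:upper}
$D^{\|}(F^\ell)\leq4n.$
\end{proposition}

\begin{proof}
Write the $j$th instance as $(m_j,x^j,y^j,w_j).$ Charlie sends
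$\sigma=\sum_{j=1}^\ell g^jm_j.$ Alice sends $w_1,\ldots,w_\ell.$ For every
ordered pair of distinct $i,j\in[\ell],$ Alice sends the block $x^j_{j-i,w_i}$ and
Bob sends the block $y^j_{j-i,w_i}.$ By the promise, the inner product of these
blocks is $\Tr(a_{w_i}g^{j-i}m_j).$ The transcript therefore determines
\[
  \Tr(a_{w_i}g^{-i}\sigma)-\sum_{j\ne i}\Tr(a_{w_i}g^{j-i}m_j)=\Tr(a_{w_i}m_i)
\]
for every $i.$ The cost is $n+\ell\lceil\log M\rceil+2\ell(\ell-1)k\leq4n.$
\end{proof}

\subsection{Choosing the queries}

We call a tuple $(m_1,\ldots,m_r)\in\K^r$ \emph{free} if the $(2\ell-1)r$
elements $g^tm_s,$ with $|t|<\ell$ and $s\in[r],$ are linearly independent. The
next lemma shows that a short message from Charlie cannot rule out all free
tuples.

\begin{lemma}\label{lem:free}
Every set $S\subseteq\K$ with $|S|>2^{n/4}$ contains the entries of a free
$L$-tuple.
\end{lemma}

\begin{proof}
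Suppose that a free $r$-tuple has been chosen from $S,$ where $0\leq r<L.$ Let
$V$ be the span of its $(2\ell-1)r$ shifts $g^tm_s.$ An element $m$ fails to
extend the tuple only if $\phi m\in V,$ where $\phi$ is the sum of a nonempty
subset of $\{g^t:|t|<\ell\}.$ Each such $\phi$ is nonzero. Hence the number of
elements that fail is at most $2^{2\ell-1}|V|\leq2^{(2\ell-1)L}\leq2^{n/4},$ and
some element of $S$ extends the tuple.
\end{proof}

Given a free tuple $(m_1,\ldots,m_L),$ we call an index $w\in[M]$
\emph{predictable} if some $d$-conjunction $\chi$ satisfies
\[
  \Bigl|\frac1L\sum_{s=1}^L(-1)^{\Tr(a_wm_s)}\chi(z(m_s))\Bigr|>\delta.
\]

\begin{lemma}\label{lem:queries}
There are $a_1,\ldots,a_M\in\K$ such that every free $L$-tuple has at most
$M/100$ predictable indices.
\end{lemma}

\begin{proof}
Choose $a_1,\ldots,a_M$ independently and uniformly at random. Freeness does not
depend on this choice. Fix a free tuple $(m_1,\ldots,m_L).$ Then the bits
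$\Tr(a_wg^tm_s),$ for $w\in[M],$ $|t|<\ell,$ and $s\in[L],$ are independent and
uniform. Condition on all of these bits with $t\ne0.$ This fixes the tables
$z(m_1),\ldots,z(m_L),$ and it leaves the signs $(-1)^{\Tr(a_wm_s)}$ independent
and uniform.

Whether $w$ is predictable now depends only on the $L$ signs with index $w,$ so
these $M$ events are independent. There are at most
$(2|\Lambda|+1)^d=2^{O(\log^2n)}$ conjunctions to consider. By Hoeffding's
inequality and~\eqref{eq:params}, each index is predictable with probability at
most
\[
  2^{O(\log^2n)}\cdot2e^{-\delta^2L/2}\leq2^{-n^{1/3}/2}.
\]
A union bound over the subsets of $[M]$ shows that more than $M/100$ indices are
predictable with probability at most $2^{M-n^{1/3}M/200}.$ There are at most
$2^{nL}\leq2^M$ free tuples. The probability that any of them violates the lemma
is therefore at most $2^{2M-n^{1/3}M/200}<1.$
\end{proof}

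\subsection{Main results on direct sums}

We fix $a_1,\ldots,a_M$ as in Lemma~\ref{lem:queries} and complete the proof of
the main theorem.

\begin{restated}{Theorem~\ref*{main:ds}}{restated}
There is an absolute constant $c>0$ with the following property. For all
sufficiently large $n$ and all integers $2\leq\ell\leq c\sqrt{\log n},$ there is
a three-party partial Boolean function $F$ with $O(n^3)$-bit inputs such that
\[
  \Radv(F)>\frac n2,\qquad D^{\|}(F^{\oplus\ell})\leq D^{\|}(F^\ell)\leq4n.
\]
\end{restated}

\begin{proof}
Let $F$ be as in Definition~\ref{def:F}. The upper bounds follow from
Proposition~\ref{prop:upper}. Suppose, for a contradiction, that $F$ has an advice
protocol of cost at most $n/2$ and error at most $1/3.$ Let $m\in\K$ and
$w\in[M]$ be independent and uniform, and let $(x,y)$ be a uniformly random
encoding of $z(m).$ Fix the coins so that the error under this distribution is at
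most $1/3.$

Let $\sigma(m)$ be Charlie's message. For fixed $\sigma$ and $w,$ the rest of the
protocol is a two-party protocol on $(x,y).$ Let $p_{\sigma,w}(z)$ be the
probability that it outputs $1$ on a uniformly random encoding of $z,$ and put
\[
  \beta(m)=\frac1M\sum_{w=1}^M(-1)^{\Tr(a_wm)}\bigl(1-2p_{\sigma(m),w}(z(m))\bigr).
\]
The conditional error given $m$ is $(1-\beta(m))/2,$ so $\Exp\beta(m)\geq1/3.$ As
$\beta\leq1,$ at least one fifth of all $m$ satisfy $\beta(m)\geq1/6.$ Charlie has
at most $2^{n/2}$ messages, so at least $2^{n/2}/5>2^{n/4}$ of these elements have
the same message $\sigma.$ By Lemma~\ref{lem:free}, there is a free tuple
$(m_1,\ldots,m_L)$ with
\begin{equation}\label{eq:good-tuple}
  \sigma(m_s)=\sigma,\qquad\beta(m_s)\geq\frac16\qquad(s\in[L]).
\end{equation}

Fix an index $w$ that is not predictable for this tuple. The function
$p_{\sigma,w}$ is the sum of $\acc_R$ over at most $2^{n/2}$ disjoint rectangles.
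Since $k\geq100\log|\Lambda|$ and $\gamma dk\geq n,$ summing
Fact~\ref{fact:junta} over these rectangles gives a conical $d$-junta
$h=\sum_\chi c_\chi\chi$ with
\[
  |p_{\sigma,w}(z)-h(z)|\leq\frac1{100}+2^{-n/2}\leq\frac1{50},\qquad z\in\F^\Lambda.
\]
In particular, $h\leq2$ everywhere. Every $d$-conjunction has mean at least
$2^{-d}$ on $\F^\Lambda,$ and so $\sum_\chi c_\chi\leq2^{d+1}.$ Applying the
unpredictability of $w$ to the constant $1$ and to each conjunction in $h,$ we
obtain
\[
  \frac1L\sum_{s=1}^L(-1)^{\Tr(a_wm_s)}\bigl(1-2p_{\sigma,w}(z(m_s))\bigr)
  \leq\delta+2\cdot2^{d+1}\delta+\frac2{50}\leq\frac9{100}.
\]
For a predictable index, the left-hand side is at most $1.$ Averaging over $w$ and
using Lemma~\ref{lem:queries}, we conclude that
$\frac1L\sum_s\beta(m_s)\leq\frac9{100}+\frac1{100}<\frac16.$ This
contradicts~\eqref{eq:good-tuple}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:orders}]
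Take $n$ large enough that Theorem~\ref{main:ds} applies. Let $F_1,F_2,F_3$ be the
versions of $F$ in which the role of Charlie is played by the first, second, and
third party, respectively. Let $F^*$ be the XOR of $F_1,F_2,F_3$ on separate
inputs. Three runs of Proposition~\ref{prop:upper} solve $\ell$ copies of $F^*$
with at most $12n$ bits of simultaneous communication. Now consider a one-way
protocol for $F^*$ in which party $i$ speaks first. Fixing legal inputs for the
other two versions turns it into an advice protocol for $F_i,$ so its cost
exceeds $n/2.$ The same bound holds for simultaneous protocols, which are a
special case.
\end{proof}

\section{Total functions}\label{sec:xor}

This section proves Theorem~\ref{main:xor}. Let $\ell$ be sufficiently large, and
put
\[
  k=\ell^3,\qquad n=\ell^4,\qquad
  M=\Bigl\lfloor\frac{\sqrt\gamma}3\,\ell^{7/2}\Bigr\rfloor,\qquad
  d=\Bigl\lfloor\frac n4\Bigr\rfloor.
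\]
Then $M+d\leq n/2$ and $\gamma dk\geq M^2.$

\subsection{Choosing the queries}

Let $\Lambda$ be the set of all maps $\lambda\colon T\to\{0,1,\ldots,M\}.$ Thus
\begin{equation}\label{eq:Lambda}
  \log|\Lambda|\leq2\ell\log(M+1)\leq8\ell\log\ell\leq\frac k{100}.
\end{equation}
Given $a_1,\ldots,a_M\in\K,$ put $a_0=0$ and
\[
  e_\lambda=\sum_{t\in T}g^ta_{\lambda(t)},\qquad\lambda\in\Lambda.
\]
The \emph{table} $z(m)\in\F^\Lambda$ and the \emph{answer vector} $v(m)\in\F^M$ of
an element $m\in\K$ are now defined by
\[
  z(m)_\lambda=\Tr(e_\lambda m),\qquad v(m)_w=\Tr(a_wm).
\]
For $J\subseteq\Lambda,$ the parities of the answers that are determined by the
table entries in $J$ form the subspace
\[
  U_J=\Bigl\{u\in\F^M:\sum_{w=1}^Mu_wa_w\in\spn\{e_\lambda:\lambda\in J\}\Bigr\}.
\]

\begin{lemma}\label{lem:generic}
There are $a_1,\ldots,a_M\in\K$ such that
\begin{enumerate}
\item the linear map $m\mapsto z(m)$ is injective;
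\item $\dim U_J\leq M/100$ for every $J\subseteq\Lambda$ with $|J|\leq d.$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a=(a_1,\ldots,a_M)\in\K^M$ uniformly at random. We show that each property
fails with probability $o(1)$ as $\ell\to\infty.$

For (i), fix $m\ne0.$ The elements $g^tm$ with $t\in T$ are linearly independent.
Hence the $(2\ell-2)M$ bits $\Tr(g^ta_wm)$ are independent and uniform, and each of
them is an entry of $z(m).$ By the union bound, (i) fails with probability at most
$2^{n-(2\ell-2)M}=o(1).$

For (ii), we regard a relation among the $a_w$ and $e_\lambda$ as a $\K$-linear
equation in $a.$ Let $V_0=\spn\{g^t:t\in T\}$ and $V=\F\oplus V_0,$ so that
$\dim V=2\ell-1.$ Write $b\cdot a=\sum_wb_wa_w$ for $b\in\K^M.$ Then
$e_\lambda=b_\lambda\cdot a,$ where $b_\lambda\in V_0^M$ is the vector whose $w$th
coordinate is $\sum_{t:\,\lambda(t)=w}g^t.$ For $J\subseteq\Lambda,$ put
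\[
  W_J=\F^M+\spn\{b_\lambda:\lambda\in J\}\subseteq V^M.
\]
This set does not depend on $a,$ and $|W_J|\leq2^{M+d}\leq2^{n/2}$ when $|J|\leq d.$

Suppose that $|J|\leq d$ and that $U_J$ has a basis $u^1,\ldots,u^\rho$ with
$\rho>M/100.$ For each $i,$ there is a vector $b^i\in\spn\{b_\lambda:\lambda\in J\}$
with $(u^i+b^i)\cdot a=0.$ The vectors $u^i+b^i\in W_J$ are linearly independent
over $\F,$ since their projections to $\F^M$ along $V_0^M$ are. Let $r$ be the
dimension of their span over $\K.$ Projection onto a suitable set of $r$
coordinates is injective on this span, and it maps the vectors $u^i+b^i$ into
$V^r.$ Therefore $\rho\leq(2\ell-1)r,$ which gives
\[
  r\geq r_0,\qquad\text{where }r_0=\Bigl\lceil\frac M{200\ell}\Bigr\rceil
  =\Omega(\ell^{5/2}).
\]

Thus, if (ii) fails, some $W_J$ with $|J|\leq d$ contains $r_0$ vectors $b$ that are
linearly independent over $\K$ and satisfy $b\cdot a=0.$ For a fixed choice of such
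vectors, these equations hold with probability $2^{-nr_0}.$ Every set $J$ of size
at most $d$ is contained in the set of entries of a $d$-tuple from $\Lambda.$
By~\eqref{eq:Lambda} and the union bound, (ii) fails with probability at most
\[
  |\Lambda|^d\cdot2^{nr_0/2}\cdot2^{-nr_0}\leq2^{2n\ell\log\ell-nr_0/2}=o(1).\qedhere
\]
\end{proof}

Fix $a_1,\ldots,a_M$ as in Lemma~\ref{lem:generic}. We call two strings in $\F^M$
\emph{close} if they agree in at least $7M/12$ coordinates.

\begin{lemma}\label{lem:conjunction}
Let $h$ be a conical $d$-junta, let $v\in\F^M,$ and let $m\in\K$ be uniformly
random. Then
\[
  \Exp\bigl[h(z(m))\,\1_{\{v(m)\text{ is close to }v\}}\bigr]
  \leq2^{-M/100}\Exp\bigl[h(z(m))\bigr].
\]
\end{lemma}

\begin{proof}
By linearity, we may assume that $h$ is a single conjunction, on a set $J$ of at
most $d$ coordinates, and that $h(z(m))=1$ with positive probability. Conditional
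on this event, $m$ is uniform on a coset of the subspace
$H=\{m':\Tr(e_\lambda m')=0\text{ for all }\lambda\in J\}.$ Hence $v(m)$ is uniform
on a coset of $v(H).$ A vector $u\in\F^M$ is orthogonal to $v(H)$ precisely when
$\Tr(m'\sum_wu_wa_w)=0$ for all $m'\in H.$ By the nondegeneracy of the trace form,
this is equivalent to $u\in U_J.$ So $v(H)$ has codimension at most $M/100,$ and
every value of $v(m)$ has conditional probability at most $2^{-M+M/100}.$ By
Hoeffding's inequality, at most $2^Me^{-M/72}\leq2^{M-M/50}$ strings are close to
$v.$ The product of these two bounds is $2^{-M/100}.$
\end{proof}

\subsection{Main result on total functions}

For $x,y\in(\F^k)^\Lambda$ and $w\in[M],$ define
\[
  F(x,y,w)=\begin{cases}
    \Tr(a_wm)&\text{if $(x,y)$ encodes $z(m)$ for some $m\in\K,$}\\
    0&\text{otherwise.}
  \end{cases}
\]
By Lemma~\ref{lem:generic}(i), the element $m$ is unique when it exists. Thus $F$
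is a well-defined total function.

\begin{restated}{Theorem~\ref*{main:xor}}{restated}
For every sufficiently large integer $\ell,$ there is a total Boolean function
$F$ in the three-party number-on-the-forehead model such that
\[
  \Radv(F)=\Omega(\ell^{7/2}),\qquad D^\to(F^{\oplus\ell})\leq3\ell^4.
\]
In particular, $R^\to(F^{\oplus\ell})=O(\sqrt\ell\,R^\to(F)).$
\end{restated}

\begin{proof}
We start with the upper bound. Write the $j$th instance as $(x^j,y^j,w_j).$
Charlie sees every pair $(x^j,y^j).$ He sends the set $S\subseteq[\ell]$ of those
$j$ for which this pair encodes a table $z(m_j),$ along with
$\sigma=\sum_{j\in S}g^jm_j.$ For $j\in S,$ define $\lambda_j\in\Lambda$ by
$\lambda_j(t)=w_{j-t}$ if $j-t\in S,$ and $\lambda_j(t)=0$ otherwise. Alice and Bob
both know $\lambda_j,$ and
\[
  e_{\lambda_j}=\sum_{i\in S\setminus\{j\}}g^{j-i}a_{w_i}.
\]
Alice sends the block $x^j_{\lambda_j}$ for each $j\in S,$ from which Bob computes
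$\Tr(e_{\lambda_j}m_j).$ He then announces
\[
  \Tr\Bigl(\sigma\sum_{i\in S}g^{-i}a_{w_i}\Bigr)-\sum_{j\in S}\Tr(e_{\lambda_j}m_j)
  =\sum_{j\in S}\Tr(a_{w_j}m_j),
\]
which is the value of $F^{\oplus\ell}.$ The cost is at most
$\ell+n+\ell k+1\leq3\ell^4.$

For the lower bound, suppose that $F$ has an advice protocol of cost $b\leq M/200$
and error at most $1/3.$ Let $m\in\K$ and $w\in[M]$ be independent and uniform, and
let $(x,y)$ be a uniformly random encoding of $z(m).$ Fix the coins so that the
error under this distribution is at most $1/3.$ The fraction of indices $w$ on which
the protocol is correct has mean at least $2/3$ over $(x,y).$ It is therefore at
least $7/12$ with probability at least $1/5.$ Charlie's message does not depend on
$w.$ Hence there is a message $\sigma$ such that, with probability at least
$2^{-b}/5,$ Charlie sends $\sigma$ and the protocol is correct on at least $7M/12$
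indices.

Consider the two-party protocol on $(x,y)$ in which Alice and Bob pretend that
Charlie has sent $\sigma,$ and run their part of the protocol for each
$w=1,\ldots,M$ in turn. It partitions the pairs $(x,y)$ into at most $2^{Mb}$
rectangles $R,$ each labeled with a string $v_R\in\F^M$ of outputs. Let $E_R$ be
the event that $v(m)$ is close to $v_R.$ By the choice of $\sigma,$
\begin{equation}\label{eq:success}
  \sum_R\Exp\bigl[\acc_R(z(m))\,\1_{E_R}\bigr]\geq\frac{2^{-b}}5.
\end{equation}

By~\eqref{eq:Lambda}, Fact~\ref{fact:junta} applies. It gives conical $d$-juntas
$h_R$ with
\[
  \acc_R\leq2h_R+2\tau,\qquad h_R\leq2\acc_R+\tau,
\]
where $\tau=2^{-\gamma dk}\leq2^{-M^2}.$ The sum of $\tau$ over all the rectangles
is at most $2^{Mb-M^2}\leq2^{-M}.$ Since $\sum_R\acc_R=1,$ it follows that
$\sum_Rh_R\leq3.$ By Lemma~\ref{lem:conjunction}, the left-hand side
of~\eqref{eq:success} is at most
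\[
  2\cdot2^{-M/100}\sum_R\Exp\bigl[h_R(z(m))\bigr]+2\cdot2^{-M}\leq8\cdot2^{-M/100}.
\]
For $b\leq M/200$ and large $M,$ this contradicts~\eqref{eq:success}. Hence
$\Radv(F)>M/200=\Omega(\ell^{7/2}).$
\end{proof}

\section{Unrestricted interaction}\label{sec:split}

This section proves Theorem~\ref{main:split} and Corollary~\ref{main:search}. We
keep the notation $B,$ $q_j,$ $Q_j$ of Section~\ref{subsec:results}.

\subsection{Approximate homomorphisms}

Fix $j\in[\ell],$ and abbreviate $q=q_j,$ $Q=Q_j,$ and $N=Q^n.$ We will use that
$q\leq2B,$ and that each of the integers $1,2,\ldots,B$ and $q$ is coprime to $Q.$
The only homomorphism from $\Z_Q^n$ to $\Z_q^n$ is zero. The following lemma is a
robust form of this observation.

\begin{lemma}\label{lem:hom}
There is an absolute constant $C$ with the following property. For $i=1,2,3,$ let
$f_i$ be a map from a subset of $\Z_Q^n$ to $\Z_q^n,$ and let
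$\Gamma_i\subseteq\Z_Q^n\times\Z_q^n$ be its graph. Let $0<\epsilon\leq1/2,$ and
suppose that some element has at least $\epsilon N^2$ representations as
$u_1+u_2+u_3$ with $u_i\in\Gamma_i.$ Then $f_1$ takes some value at least
$\epsilon^{C\log q}N$ times.
\end{lemma}

\begin{proof}
Let $u^*$ be the element in question, and let $r(u)$ be the number of
representations of $u$ as $u_1+u_2$ with $u_i\in\Gamma_i.$ Then
$\sum_{u_3\in\Gamma_3}r(u^*-u_3)\geq\epsilon N^2.$ Each $\Gamma_i$ has at most $N$
elements, so two applications of the Cauchy--Schwarz inequality give
\[
  \epsilon^2N^3\leq\sum_ur(u)^2\leq\sqrt{E(\Gamma_1)E(\Gamma_2)}
  \leq\sqrt{E(\Gamma_1)N^3}.
\]
For the middle step, note that $\sum_ur(u)^2$ counts the solutions of
$u_1-u_1'=u_2'-u_2.$ Thus $E(\Gamma_1)\geq\epsilon^4N^3.$ This implies both
$E(\Gamma_1)\geq\epsilon^4|\Gamma_1|^3$ and $|\Gamma_1|\geq\epsilon^{4/3}N.$ By
parts (i) and (ii) of Fact~\ref{fact:additive}, there is a set
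$A\subseteq\Gamma_1$ with
\[
  |A|\geq\frac N\kappa,\qquad|A+A|\leq\kappa|A|,\qquad|A-A-A|\leq\kappa^3|A|,
\]
where $\kappa=\epsilon^{-4C_0-2}.$

An element of $A$ is determined by its component in $\Z_Q^n.$ Therefore
$|a\cdot A|=|A|$ whenever $a$ is coprime to $Q.$ Put $\phi(a)=|A+a\cdot A|/|A|,$ so
that $\phi(1)\leq\kappa.$ We claim that
\begin{align}
  \phi(a+1)&\leq\kappa^3\phi(a)&&(a\geq1),\label{eq:increment}\\
  \phi(2a)&\leq\kappa^3\phi(a)&&(1\leq a\leq B).\label{eq:double}
\end{align}
For~\eqref{eq:increment}, apply Fact~\ref{fact:additive}(iii) with $X=A,$
$Y=a\cdot A,$ and $Z=A+A,$ and use $A+(a+1)\cdot A\subseteq Y+Z.$
For~\eqref{eq:double}, apply it with $X=a\cdot A,$ $Y=A,$ and $Z=2a\cdot A.$ In this
case $|X|=|A|$ and $X-Z\subseteq a\cdot(A-A-A).$

Following the binary expansion of $q,$ we reach $q$ from $1$ by at most $\log q$
doublings and at most $\log q$ increments. Every number that is doubled is at most
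$q/2\leq B.$ Hence $\phi(q)\leq\kappa^{1+6\log q}.$

Finally, $q\cdot A$ has $|A|$ elements and is contained in $\Z_Q^n\times\{0\}.$ Its
translates by elements of $A$ with distinct second components are disjoint subsets
of $A+q\cdot A.$ So the elements of $A$ have at most $\phi(q)$ distinct second
components. One of these occurs at least $|A|/\phi(q)\geq N/\kappa^{2+6\log q}$
times, which proves the lemma.
\end{proof}

\subsection{Main results on split outputs}

\begin{restated}{Theorem~\ref*{main:split}}{restated}
There is an absolute constant $c>0$ such that for all $\ell\geq2$ and $n\geq1,$
\begin{enumerate}
\item the problems $G_1,\ldots,G_\ell$ can be solved together by a deterministic
simultaneous protocol of cost $O(n\log\ell);$
\item for every $j,$ any protocol for $G_j$ of cost $b$ succeeds on a uniformly
random legal input with probability at most $6\cdot2^{\,b-cn/\log\ell}.$
\end{enumerate}
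\end{restated}

\begin{proof}
For (i), let $m_j$ be the secret in the instance of $G_j,$ and let $s_i^j$ be the
share of party $i.$ The prime $q_0$ divides every $Q_j,$ so party $i$ can announce
$\sum_js_i^j$ modulo $q_0.$ This takes $3n\lceil\log q_0\rceil=O(n\log\ell)$ bits in
total. The three messages add up to $\sigma=\sum_jm_j$ modulo $q_0.$ The coordinates
of $\sigma$ lie in $\{0,1,\ldots,\ell\}$ and $\ell<q_0,$ so every party learns
$\sigma$ as an integer vector. For the instance of $G_j,$ party $i$ outputs
$-\sum_{j'\ne j}s_i^{j'}$ modulo $q_j,$ and the first party adds $\sigma$ to this
output. The reduction is well defined because $q_j$ divides $Q_{j'}$ for $j'\ne j.$
Modulo $q_j,$ the outputs add up to $\sigma-\sum_{j'\ne j}m_{j'}=m_j.$

For (ii), let $p>0$ be the success probability, and put $\epsilon=2^{-b}p/6.$ In a
uniformly random legal input, $m$ is uniform on $\{0,1\}^n,$ and given $m,$ there
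are $N^2$ equally likely triples of shares. Fix the coins without lowering the
success probability. Then some transcript occurs together with success with
probability at least $6\epsilon.$ Let $f_i(s)$ be the output of party $i$ on input
$s$ and this transcript. The event
\[
  E=\{f_1(s_1)+f_2(s_2)+f_3(s_3)\equiv m\pmod q\}
\]
then has probability at least $6\epsilon.$

Put $\theta=\epsilon^{C\log q},$ with $C$ as in Lemma~\ref{lem:hom}. Call a value of
$f_i$ \emph{popular} if it is taken at least $\theta N$ times. We claim that, for
each $i,$ the probability that $E$ occurs and $f_i(s_i)$ is not popular is less than
$\epsilon.$ By symmetry, it suffices to consider $i=1.$ If the claim fails, then the
conditional probability of this event is at least $\epsilon$ for some fixed $m.$
Restrict $f_1$ to the inputs with unpopular values. The element
$(m\bmod Q,\,m\bmod q)$ has at least $\epsilon N^2$ representations as a sum of points
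on the graphs of this restriction, $f_2,$ and $f_3.$ By Lemma~\ref{lem:hom}, the
restriction takes some value at least $\theta N$ times, which is a contradiction.

It follows that, with probability at least $3\epsilon,$ the event $E$ occurs and all
three outputs are popular. Each $f_i$ has at most $1/\theta$ popular values. On this
event, therefore, $m\bmod q$ lies in a fixed set of size at most $\theta^{-3}.$
Reduction modulo $q$ is injective on $\{0,1\}^n,$ and so
$3\epsilon\leq\theta^{-3}2^{-n}.$ This gives $\epsilon^{1+3C\log q}\leq2^{-n},$ that is,
\[
  p\leq6\cdot2^{\,b-n/(1+3C\log q)}.
\]
Since $q\leq2B=O(\ell\log\ell),$ the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:search}]
Given $\ell$ copies of $G,$ the parties choose the instance of $G_j$ from the $j$th
copy and apply Theorem~\ref{main:split}(i).

Now let a protocol of cost $b$ solve $G$ with error at most $1/3.$ Run it on
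independent, uniformly random legal instances of $G_1,\ldots,G_\ell.$ For some $j,$
it chooses and solves the instance of $G_j$ with probability at least $2/(3\ell).$
Fixing the other instances suitably, we obtain a protocol for $G_j$ of cost $b$ with
at least this success probability. Theorem~\ref{main:split}(ii) gives
$b\geq cn/\log\ell-\log(9\ell).$ For $n\geq\ell$ and large $\ell,$ this is
$\Omega(n/\log\ell).$
\end{proof}

\section{AI statement}

This paper, including its constructions and proofs, was produced by an AI model.
It has not been checked by a human referee.

\end{document}
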